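\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\opt}{\mathit{opt}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dev}{\operatorname{dev}}

\begin{document}
\title{Busy Time Minimization with Preemption and Migration:\\ An Approximation Ratio Below Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Busy Machine Time with Preemption and Migration and One Resource Requirement problem, jobs with time windows, processing times and heights must be run on machines of capacity one, keeping the machines busy for as little total time as possible. C\u{a}linescu and Liu recently gave a $2.424$-approximation algorithm and a $2.5$-competitive online algorithm.

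We give a deterministic polynomial-time algorithm with approximation ratio $2-10^{-22}$. To our knowledge, no ratio below $2$ was known even for uniform heights or for unit processing times. We also prove that no online algorithm, even a randomized one, has competitive ratio below $2$, and that the online algorithm of C\u{a}linescu and Liu is $22/9$-competitive. The offline result rests on a multi-scale linear program and on a rounding theorem for an auxiliary covering problem, which we call Interval Relief.
\end{abstract}

\section{Introduction}

We consider the following scheduling problem. Each of $n$ jobs has an arrival time, a deadline, a processing time and a \emph{height}. Any number of machines may be used, and a machine can run a set of jobs together if their heights add up to at most $1$. At integer times, jobs may be interrupted or moved between machines at no cost. The objective is the sum, over the machines, of the time during which the machine is busy. Following C\u{a}linescu and Liu \cite{CL26}, we call the problem BMTPMORR. It contains Bin Packing, so a ratio below $3/2$ is impossible unless $\mathrm{P}=\mathrm{NP}$.

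The best previous bounds are those of \cite{CL26}: an approximation ratio of $5671/2340\approx2.424$, and a competitive ratio of $2.5$ when jobs are revealed as they arrive. Both algorithms first assign jobs to timeslots, looking only at which heights exceed $1/2$, and then pack each timeslot by First Fit Decreasing (FFD). An example in \cite{CL26} shows that neither has ratio below $2.423$. Ratio $2$ was known in two special cases: uniform heights, by Chang, Khuller and Mukherjee \cite{CKM17}, and unit processing times, by Myung \cite{My08}.

Our main result (Theorem \ref{t_main}) is a deterministic polynomial-time algorithm with ratio $2-10^{-22}$ for the general problem. It improves all three approximation ratios above. We have not optimized the constant $10^{-22}$. The running time is a polynomial of very large degree, whereas the algorithms of \cite{CL26} take $O(n^2\log n)$ time.

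For the online setting, we raise the lower bound from $3/2$ for deterministic algorithms \cite{CL26} to $2$ for all randomized algorithms (Theorem \ref{t_lb}). Thus a polynomial-time offline algorithm can do strictly better than every online algorithm. We also lower the upper bound from $2.5$ to $22/9<2.445$ (Theorem \ref{t_online}), by a sharper analysis of the online algorithm of \cite{CL26}. The best possible ratio remains open in both settings.

The offline algorithm works as follows. Every job of height above $1/2$ gets its own machine. A linear program chooses the timeslots of the other jobs, and we round it so that the total overload is small. This already gives ratio $2+\eps$. A timeslot with no overload at all saves one further machine. The difficulty is that an overload may be minute, while the jobs that could be removed to cure it may have almost no slack. Deciding which timeslots receive this slack is the Interval Relief problem. We use the fact that windows are intervals to relieve a constant fraction of the timeslots.

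\subsection{Related Work}

With unit processing times, BMTPMORR is known as Timely Bin Packing, or as clique partitioning in weighted interval graphs. Chiang \emph{et al.} \cite{CHHY26} review this case and report $2$ as the best known ratio both offline \cite{My08} and online \cite{Am25}. Our online lower bound uses long jobs and does not apply to this case.

Cutting time into blocks and sampling one configuration per block from a linear program is an idea of Chuzhoy, Ostrovsky and Rabani \cite{COR06} for throughput maximization. Armbruster \emph{et al.} \cite{AGTW26} add a coarser partition and hand the sampled space to other jobs through a matching. Our treatment of thin jobs is in the same spirit. We also use the knapsack-cover inequalities of Carr \emph{et al.} \cite{CFLP00}, and the rounding of Shmoys and Tardos \cite{ST93} in the mean-preserving form of Budish \emph{et al.} \cite{BCKM13}.

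\subsection{Paper Organization}

Section \ref{s_prel} sets up notation and proves the online lower bound. Section \ref{s_ffd} collects facts about FFD and rounding, and Section \ref{s_relief} treats Interval Relief. Section \ref{s_off} presents the offline algorithm under simplifying assumptions, which Appendix \ref{s_pt} removes. Section \ref{s_on} proves the competitive ratio $22/9$.

\section{Preliminaries and Lower Bounds}
\label{s_prel}

We write $t$ for the timeslot $[t,t+1]$, where $0\le t<T$. Job $j$ has integer arrival time $a(j)$, deadline $d(j)$ and processing time $p(j)\le d(j)-a(j)$, and a rational height $\sigma(j)\in(0,1]$. It is \emph{available} in the timeslots of its window $W_j=\{a(j),\dots,d(j)-1\}$. A schedule selects $p(j)$ distinct timeslots of $W_j$ for each job and packs the jobs of each timeslot into machines. Its cost is the number of machines, summed over the timeslots. The minimum cost is $\opt$.

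A job is \emph{huge} if $\sigma(j)>1/2$ and \emph{ordinary} otherwise. Let $h$ be the total processing time of the huge jobs, let $b$ be that of the jobs with height in $(1/3,1/2]$, and let $v=\sum_j\sigma(j)p(j)$. As in \cite{CL26},
\begin{equation}\label{e_lb}
\opt\ge v,\qquad \opt\ge h,\qquad 2\opt\ge h+b.
\end{equation}
The \emph{span} of a set of jobs is the minimum size of a set of timeslots that has at least $p(j)$ members in each of their windows. It is at most $\opt$, and a minimum set can be found in polynomial time \cite[Theorem 6]{CKM17}.

The \emph{weight} of an ordinary job is $w_j=2\sigma(j)\le1$, and $w(A)$ is the total weight of a set $A$. The \emph{load} of a timeslot is the weight of the ordinary jobs run in it. Suppose an optimum schedule uses $x_t$ machines in timeslot $t$, of which $h_t$ hold a huge job. Put $m_t=2x_t-h_t\ge x_t$. Then
\begin{equation}\label{e_budget}
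\text{the load of $t$ is at most }m_t,\qquad\text{and}\qquad \sum_t m_t=2\opt-h .
\end{equation}
If $m_t=1$, then $x_t=h_t=1$, so all ordinary jobs of $t$ share a machine with one huge job.

The random stopping rule in the next proof is modeled on lower bounds for one-way trading \cite{EFKT01}.

\begin{theorem}\label{t_lb}
No randomized online algorithm for BMTPMORR has competitive ratio below $2$, even against an oblivious adversary.
\end{theorem}

\begin{proof}
Fix an integer $r\ge2$, let $M=r^r$, and let $T$ be large. We describe a random input made of consecutive phases, each shorter than $2M$. A new phase starts as long as $2M$ timeslots remain.

When phase $f$ starts, say at time $t$, we release $M$ \emph{flexible} jobs with deadline $T$, processing time $T-t-1$ and height $s_f=(2M)^{f-T-1}$. Each of them is idle in exactly one timeslot of its window. The total height $F_f$ of the flexible jobs of phases $1,\dots,f$ is less than $s_{f+1}\le1$. The phase has up to $r$ stages. Stage $i$ lasts $r^i$ timeslots, and after stage $i<r$ the phase continues with probability $1/r$. In each timeslot of stage $i$ we release a job whose window is that timeslot and whose height is $1-F_f+Mr^{-i}s_f$.

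Since $F_{f-1}<s_f$, one machine suffices in such a timeslot only if at least $Mr^{-i}$ flexible jobs of phase $f$ are idle. Fix a deterministic algorithm and the history before the phase. Let $n_i$ be the number of timeslots of stage $i$ in which the algorithm uses one machine, should that stage be reached. Considering the run that reaches stage $r$, we get $\sum_i n_ir^{-i}\le1$. The expected number of one-machine timeslots is therefore $\sum_i r^{1-i}n_i\le r$. The phase has expected length $r^2$, so the algorithm's expected cost in it is at least $2r^2-r$.

An offline schedule lets $Mr^{-i}$ jobs of the phase be idle in each timeslot of its last stage $i$. It uses one machine there and two machines in the earlier stages, whose expected total length is $r-1$. It thus pays at most $r^2+r$ per phase in expectation, and less than $2M$ after the last phase. Letting $T\to\infty$, Yao's principle gives the lower bound $(2r-1)/(r+1)$, which tends to $2$.
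\end{proof}

\section{Some FFD and Rounding Properties}
\label{s_ffd}

\begin{lemma}\label{l_ffd}
Suppose FFD uses $M$ bins for items of total size $v'$, of which $h'$ are huge and $b'$ have size in $(1/3,1/2]$.
\begin{enumerate}
\item[(a)] If $h'=0$ and $\lambda=2v'$, then $M\le\max\{1,\lceil\lambda\rceil-1\}$, $M\le1+\frac34\lambda$, and $M\le1+\frac1{18}b'+\frac43v'$.
\item[(b)] If $h'>0$, then $M\le\frac13+\frac7{18}h'+\frac1{18}b'+\frac43v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any two bins together hold more than $1$, so $M\ge2$ implies $\lambda>M$. The other two bounds are in \cite[Lemma 1]{CL26}.

(b) Call an item \emph{big} if its size is in $(1/3,1/2]$. Give each item a value of $4/3$ times its size, plus $7/18$ if it is huge and $1/18$ if it is big. We show that the total value is at least $M-1/3$. A huge item has value above $1$, so assume $M>h'$. Discard all items after the one that opens bin $M$, and let $l\le1/2$ be the size of that item. Every other bin holds more than $1-l$.

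Consider a bin other than the last that has no huge item. If $l\le1/4$, its value exceeds $1$. Suppose $l>1/4$. If the bin has two big items, its value exceeds $8/9+1/9=1$. If it has none, then $l\le1/3$, the bin has at least three items, and again its value exceeds $1$. At most one such bin has exactly one big item. Call it exceptional, and note that it exists only if $l\le1/3$.

If there is no exceptional bin, we are done because the first and last bins have total value above $\frac43+\frac7{18}>2-\frac13$. Otherwise the first, last and exceptional bins hold more than $2-l\ge5/3$. Their total value exceeds $\frac{20}9+\frac7{18}+\frac1{18}=3-\frac13$.
\end{proof}

The next lemma is known up to and including part (b) \cite{ST93,BCKM13}. Part (c) adapts an argument that is familiar from bounds on averages of dependent uniform variables \cite{Ru82}.

\begin{lemma}\label{l_round}
Let $z$ be a rational matrix with entries in $[0,1]$ whose rows are ordinary jobs, and let $\lambda_t=\sum_jw_jz_{jt}$ for each column $t$. In polynomial time one can list a distribution over $0/1$ matrices $Z$ with $\E Z=z$, in which every row sum is the floor or the ceiling of its expectation. Moreover, for every column $t$:
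\begin{enumerate}
\item[(a)] for every $D>0$, the sum $\sum_j\min\{w_j,D\}Z_{jt}$ is always within $D$ of its expectation;
\item[(b)] after deleting the heaviest job with $Z_{jt}=1$ and $z_{jt}<1$, if there is one, the column has weight at most $\lambda_t$;
\item[(c)] FFD packs the column into at most $\max\{1,\lambda_t\}$ machines in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_{t,\theta}=\sum_{j:w_j>\theta}Z_{jt}$. Require each entry, each row sum and each $N_{t,\theta}$ to lie between the floor and the ceiling of its value at $z$. These sums range over two laminar families, so the system is totally unimodular \cite[Theorem 41.11]{Sch03}. Writing $z$ as a convex combination of vertices gives the distribution.

The sum in (a) equals $\int_0^DN_{t,\theta}\,d\theta$, which proves (a). For (b), count only the jobs with fractional $z_{jt}$. These counts are still floors or ceilings of their expectations. The deletion lowers every positive count by one, so afterwards no count exceeds its expectation. Integrating over $\theta$ gives (b).

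For (c), the column has weight $\lambda_t+\delta$, where $\delta=\int_0^1(N_{t,\theta}-\E N_{t,\theta})\,d\theta<1$. If $\lambda_t<1$, one machine suffices. Otherwise write $\lambda_t=k+f$ with $k\ge1$ an integer and $0\le f<1$. By Lemma \ref{l_ffd}(a), FFD uses at most $k+1$ machines, and at most $k$ unless $\delta>1-f$. Let $\pi$ be the probability that $\delta>1-f$. Each $N_{t,\theta}$ is a constant plus a $0/1$ variable, say of mean $g$. Its covariance with the indicator of this event is at most $\min\{g,\pi\}-g\pi\le\pi(1-\pi)$. Integrating gives $\pi(1-f)\le\pi(1-\pi)$, so $\pi\le f$.
\end{proof}

\section{An Algorithm for Interval Relief}
\label{s_relief}

An instance of \emph{Interval Relief} has a set $V$ of timeslots with demands $D_t$, and ordinary jobs with integer \emph{slacks} $\ell_j\ge0$. A \emph{relief set} for $t$ is a set of jobs available at $t$ whose weight is at least $D_t$. The goal is to give relief sets to many timeslots, using each job $j$ at most $\ell_j$ times. In our application, the jobs of a relief set are those that need not run at $t$.

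\begin{theorem}\label{t_relief}
Let $C$ be a positive integer. Suppose each $t\in V$ has a random relief set $R_t$, and the probabilities $x_{jt}=\Pr[j\in R_t]$ satisfy $\sum_tx_{jt}\le C\ell_j$ for all $j$. Given $x$, one can find in polynomial time relief sets for at least $|V|/(87C)-1$ timeslots, using each job $j$ at most $\ell_j$ times.
\end{theorem}

\begin{proof}
Delete the jobs with $\ell_j=0$. Split $V$ into \emph{groups} of $28C+1$ consecutive members, and ignore the remainder. We relieve at most one timeslot per group. Put $X_{jG}=\sum_{t\in G}x_{jt}$.

Give job $j$ to group $G$ \emph{outright} if $X_{jG}\ge2C$, or if $G$ is the only group that $W_j$ meets. A job that meets several groups is given outright at most $\lfloor\ell_j/2\rfloor$ times, so it has $\lceil\ell_j/2\rceil\ge1$ uses left. The other jobs that meet $G$ form three sets $\cF_G$, $\cL_G$ and $\cM_G$, according to whether $G$ is the first group they meet, the last, or neither. Their windows contain, respectively, a suffix of $G$, a prefix of $G$, and all of $G$.

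We try three ways of spending the remaining uses.
\begin{enumerate}
\item Every group $G$ receives $\cF_G$.
\item Every group $G$ receives $\cL_G$.
\item Apply Lemma \ref{l_round} to the matrix with entries $X_{jG}/(2C)$ for $j\in\cM_G$ and $0$ elsewhere, and take any outcome. Every group receives its column.
\end{enumerate}
All three respect the slacks. A group \emph{succeeds} if its jobs include a relief set for one of its timeslots. We show that every group succeeds in at least one of the three ways. The best way then relieves at least $\frac13\lfloor|V|/(29C)\rfloor$ timeslots, as required.

Suppose that $G$ fails in all three ways, and drop the subscript $G$. Let $D'_t$ be $D_t$ minus the weight of the jobs given outright to $G$ that are available at $t$. Let $u\in G$ minimize $D'_t$, and put $D=D'_u>0$ and $w'_j=\min\{w_j,D\}$. By symmetry, assume that the set $G'$ of the first $14C$ timeslots of $G$ precedes $u$. For $t\in G'$, let
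\[
f_t=\E\,w'\bigl(R_t\cap(\cF\cup\cM)\bigr).
\]
The jobs of $\cF$ that meet $G'$ are available at $u$. As the first way fails, they weigh less than $D$, and each has $X_{jG}<2C$. As the third way fails, Lemma \ref{l_round}(a) gives $\sum_{j\in\cM}w'_jX_{jG}/(2C)<2D$. Hence
\begin{equation}\label{e_upper}
\sum_{t\in G'}f_t<2CD+4CD=6CD.
\end{equation}

Let $\cL_t$ be the set of jobs of $\cL$ available at $t$. As the second way fails, $w(\cL_t)<D'_t$. Since $R_t$ is a relief set,
\begin{equation}\label{e_lower}
w\bigl(R_t\cap(\cF\cup\cM)\bigr)\ge D'_t-w(R_t\cap\cL_t)=\bigl(D'_t-w(\cL_t)\bigr)+w(\cL_t\setminus R_t).
\end{equation}
Also, $w'(A)\ge\min\{D,w(A)\}$ for every set $A$. Thus $f_t\ge D/2$ whenever $w(\cL_t)\le D/2$.

The sets $\cL_t$ shrink as $t$ grows, so the timeslots with $w(\cL_t)>D/2$ form a prefix $G''$ of $G'$. If $G''$ is nonempty, choose $A\subseteq\cL_{\max G''}$ with $D/2<w'(A)\le D$. To do so, take a single job of weight above $D/2$ if there is one, and otherwise add jobs greedily. For $t\in G''$, inequality (\ref{e_lower}) gives $f_t\ge\E\,w'(A\setminus R_t)=\sum_{j\in A}w'_j(1-x_{jt})$. Therefore
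\[
\sum_{t\in G''}f_t\ge\max\{0,|G''|-2C\}\,w'(A)\ge(|G''|-2C)D/2 .
\]
Altogether $\sum_{t\in G'}f_t\ge(14C-2C)D/2=6CD$, which contradicts (\ref{e_upper}).
\end{proof}

\section{The Offline Algorithm}
\label{s_off}

Let $\eps$ be a sufficiently small absolute constant with $1/\eps$ an integer. The constants hidden by $O(\cdot)$ do not depend on $\eps$. In this section the algorithm is randomized, its running time may depend polynomially on $T$, and it knows $N=\opt$. We also assume that $N$ exceeds a large constant depending on $\eps$. Appendix \ref{s_pt} removes these assumptions. We allow a job to receive more than $p(j)$ timeslots, since the surplus can be deleted at the end.

\subsection{Segments, blocks and regions}

Take a set $Q$ that attains the span of the ordinary jobs. Run each ordinary job in $p(j)$ timeslots of $Q$ and pack by FFD. Let $\mu_t$ be the number of machines that this \emph{reference schedule} uses at $t$. By Lemma \ref{l_ffd}(a) and (\ref{e_budget}),
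\[
\sum_t\mu_t\le|Q|+\tfrac34(2N-h)\le2.5N .
\]
If $|Q|<N/5$, giving each huge job its own machine brings the cost to at most $1.95N$, and we are done. So assume $|Q|\ge N/5$.

For $0\le i\le2/\eps^2$, let $K_i=\eps^{-9i}$. Call $t$ an \emph{$i$-cut} if the interval $(\sum_{t'<t}\mu_{t'},\sum_{t'\le t}\mu_{t'}]$ contains a multiple of $K_i$. Every $(i+1)$-cut is an $i$-cut. Splitting the timeline after every $i$-cut gives at most $3N/K_i$ intervals, the \emph{$i$-parts}.

An ordinary job is \emph{$i$-local} if its window contains no $i$-cut. The reference schedule runs the $i$-local jobs of one $i$-part at cost less than $K_i$. The window of any other ordinary job meets each $i$-part in a prefix or a suffix, possibly empty.

Consider the span of the $i$-local jobs plus the sum of $w_jp(j)$ over these jobs. Both terms are nondecreasing in $i$, and their sum is at most $3N$. Fix an even $i<2/\eps^2$ for which the sum grows by at most $3\eps^2N$ from $i$ to $i+2$. The parts of levels $i$, $i+1$ and $i+2$ are called \emph{segments}, \emph{blocks} and \emph{regions}. Put
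\[
k=K_i,\qquad K=K_{i+1},\qquad L=K/\eps^2,\qquad P=K/\eps^7 .
\]
There are at most $3N/K$ blocks and at most $3\eps^2N/P$ regions, and $2L\le\eps^4P$.

We divide the ordinary jobs into four kinds:
\begin{itemize}
\item \emph{short} jobs are $(i+1)$-local;
\item \emph{medium} jobs are $(i+2)$-local and not short;
\item \emph{thin} jobs are not $(i+2)$-local and have $p(j)<P$;
\item \emph{thick} jobs are not $(i+2)$-local and have $p(j)\ge P$.
\end{itemize}
An ordinary job that is not thin is \emph{small} if $w_j\le\eps$, and \emph{large} otherwise.

Let $q_g<k$ be the span of the $i$-local jobs of segment $g$. Within a block, these numbers add up to less than $K$. Let $Q'$ attain the span of the short and medium jobs together, so that $|Q'\cap g|\ge q_g$ for all $g$. For a block $B$, put $d_B=|Q'\cap B|-\sum_{g\subseteq B}q_g$. The choice of $i$ gives
\begin{equation}\label{e_scale}
\sum_Bd_B\le3\eps^2N,\qquad\sum_{j\text{ medium}}w_jp(j)\le3\eps^2N .
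\end{equation}

\subsection{The linear program}

A \emph{state} describes one timeslot $t$ and consists of the following data.
\begin{itemize}
\item A \emph{budget} $m\in\{1,\dots,2n\}$. The state is \emph{narrow} if $m\le1/\eps$, and \emph{wide} otherwise.
\item If $m=1$, a huge job $j$ available at $t$, called the \emph{host}. The \emph{capacity} of the state is then $\kappa=2(1-\sigma(j))$. If $m\ge2$, the capacity is $\kappa=m$.
\item If the state is narrow, a set $A$ of large jobs available at $t$, with $w(A)\le\kappa$.
\end{itemize}
Each block has several \emph{options}. A \emph{plan} is an option consisting of at most $L$ states at distinct timeslots of the block. There is one more option, the \emph{fallback}. Under the fallback, the short jobs of the block are run on separate machines as in the reference schedule. Its states are all states at timeslots of the block that list no short job.

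An \emph{atom} $a$ is an option together with one of its states, and we write $t_a,m_a,\kappa_a,A_a$ for its data. Since $|A_a|\le1/\eps^2$, there are polynomially many atoms. Let $J_a$ be the set of ordinary jobs available at $t_a$, leaving out the short ones if the option is a fallback. For a narrow atom, let $S_a$ be the set of small jobs in $J_a$, and let $D_a=w(A_a)+w(S_a)-\kappa_a$. A \emph{relief set} for $a$ is a set $R\subseteq S_a$ with $w(R)\ge D_a$, or equivalently
\begin{equation}\label{e_fit}
w(A_a)+w(S_a\setminus R)\le\kappa_a .
\end{equation}

The linear program has nonnegative variables $\eta_\omega$ for options, $y_a$ for atoms, and $z_{aj}$ for $j\in J_a$. Its constraints are as follows.
\begin{enumerate}
\item[(L1)] In each block the $\eta_\omega$ add up to $1$. Each atom of a plan $\omega$ has $y_a=\eta_\omega$. The atoms of a fallback $\omega$ at any one timeslot have $\sum y_a\le\eta_\omega$.
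\item[(L2)] $z_{aj}\le y_a$ and $\sum_jw_jz_{aj}\le\kappa_ay_a$. If $a$ is narrow and $j$ is large, then $z_{aj}=y_a$ for $j\in A_a$ and $z_{aj}=0$ otherwise.
\item[(L3)] If $j$ is short, then $\sum_{a\text{ of }\omega}z_{aj}=p(j)\eta_\omega$ for every plan $\omega$ of its block. Every other ordinary job has $\sum_az_{aj}=p(j)$.
\item[(L4)] The atoms with host $j$ have $\sum y_a\le p(j)$. Those of any one option $\omega$ have $\sum y_a\le p(j)\eta_\omega$.
\item[(L5)] $N/5\le\sum_ay_a\le N$ and $\sum_am_ay_a\le2N-h$.
\item[(L6)] Each fallback has $\eta_\omega\ge\eps$, and the fallbacks together have $\sum\eta_\omega\le4\eps N/K$.
\item[(L7)] For each narrow $a$ and each $F\subseteq S_a$ with $D:=D_a-w(F)>0$,
\[
\sum_{j\in S_a\setminus F}\min\{w_j,D\}\,(y_a-z_{aj})\ge Dy_a .
\]
\end{enumerate}

\begin{claim}\label{c_lp}
In polynomial time one can find a solution of (L1)--(L6) and, for every narrow atom with $y_a>0$, a random relief set $R_a$ with $\Pr[j\in R_a]\le2(1-z_{aj}/y_a)$.
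\end{claim}

\begin{proof}
We first show that (L1)--(L7) is feasible. Take an optimum schedule. Each timeslot $t$ that runs an ordinary job defines a state with budget $m_t$, and the number of these timeslots is between $|Q|$ and $N$. If a block has at most $L$ of them, give value $1-\eps$ to the plan they form. Give value $\eps$ to the fallback, using the same timeslots without their short jobs. In the other blocks, of which there are at most $\eps^2N/K$, give value $1$ to the fallback. Set $z_{aj}=y_a$ if $j$ runs at $t_a$, and $z_{aj}=0$ otherwise. Using (\ref{e_budget}), constraints (L1)--(L6) hold. Constraint (L7) holds because the jobs of $S_a$ that do not run at $t_a$ form a relief set.

As in \cite{CFLP00}, run the ellipsoid method, testing (L7) only for $F=\{j\in S_a:z_{aj}\le y_a/2\}$. Stop at a point that passes all tests. If $w(F)\ge D_a$, take $R_a=F$. Otherwise apply Lemma \ref{l_round} to the single column $2(1-z_{aj}/y_a)$, $j\in S_a\setminus F$. By (L7) and part (a) of that lemma, every outcome has weight at least $2D-D=D$. Let $R_a$ be its union with $F$.
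\end{proof}

Discard the options and atoms of value zero, and put $\zeta_{aj}=z_{aj}/y_a$. The \emph{mass} of a set of atoms is the sum of their $y_a$. For a set $I$ of timeslots, $y(I)$ is the mass of the atoms with $t_a\in I$. A single timeslot has mass at most $1$.

At most $\eps N/K$ blocks have mass above $K/\eps$. In each of them, merge all options into one fallback of value $1$. Keep every atom with its value $y_a$, but delete the short jobs from its data and from its relief sets. This preserves (L1)--(L5) and (\ref{e_fit}). The fallbacks now have total value at most $5\eps N/K$.

\subsection{Drawing the atoms}

Each block independently draws an option $\omega$ with probability $\eta_\omega$. If it draws a plan, all atoms of the plan are \emph{drawn}. If it draws the fallback $\omega$, each of its timeslots independently draws at most one atom of $\omega$, taking $a$ with probability $y_a/\eta_\omega$. Thus atom $a$ is drawn with probability $y_a$, and no timeslot has two drawn atoms.

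The short jobs of the blocks that draw the fallback cost at most $5\eps N$ in expectation. We run them separately and remove them from the instance.

For a function $\phi$ from atoms to $[0,1]$ and a set $I$ of timeslots, let $\Phi(I)$ be the sum of $\phi$ over the drawn atoms in $I$. For a region $\Gamma$, let $\dev_\phi(\Gamma)$ be the maximum of $\E\Phi(I)-\Phi(I)$ over the intervals $I\subseteq\Gamma$, including the empty one.

\begin{claim}\label{c_var}
$\operatorname{Var}\Phi(I)\le2L\,\E\Phi(I)$ for every $I$, and $\E\sum_\Gamma\dev_\phi(\Gamma)=O(\eps^2N)$.
\end{claim}

\begin{proof}
Blocks are independent, so for the first bound assume that $I$ lies in one block. Given the option, the timeslots are independent. Hence the expected conditional variance is at most $\E\Phi(I)$. The conditional mean is constant in a merged block. In any other block it is at most $L$, by the size of a plan or, for the fallback, by (L6) and the mass bound $K/\eps$. Its variance is therefore at most $L\,\E\Phi(I)$.

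For the second bound, split $\Gamma$ into at most $y(\Gamma)/(P-1)+1$ intervals of mass at most $P$. On each of these pieces, $\Phi$ has standard deviation at most $\sqrt{2LP}\le\eps^2P$. An interval consists of whole pieces and at most two partial ones, and a partial piece falls short of its mean by at most $P$. So $\E\dev_\phi(\Gamma)\le3P+2\eps^2y(\Gamma)$. Now sum over the regions.
\end{proof}

\subsection{Opening timeslots}

By (L3), every remaining plan has at least $q_g$ atoms in each segment $g$ of its block. Call the first $q_g$ of them \emph{core} atoms. All other atoms, including those of fallbacks, are \emph{spare}. Let $s_B$ be the mass of the spare atoms in block $B$, and let $\gamma=2\cdot10^{-8}$. We are in Case 1 if $\sum_Bs_B\le\gamma N$, and in Case 2 otherwise. The case determines the following.
\begin{center}
\begin{tabular}{l|llll}
 & \emph{eligible} atoms & \emph{tracked} jobs & $\alpha$ & $\Delta$\\ \hline
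Case 1 & narrow core atoms & medium and thick & $1/6$ & $k$\\
Case 2 & narrow spare atoms & thick & $\gamma/2$ & $P$
\end{tabular}
\end{center}
By (L5) the wide atoms have mass at most $2\eps N$, so the eligible atoms have mass at least $\alpha N$. The two cases deal with medium jobs in different ways. In Case 1, we can afford to give each medium job as many timeslots as the linear program does. In Case 2, we save machines only in timeslots that no medium job needs.

We now choose some timeslots as \emph{pads}. For a block $B$, let $e_B$ be $2k+d_B$, plus $K$ if $B$ drew the fallback, plus $\lceil s_B\rceil$ in Case 1. Among the timeslots of $B$ without a drawn core atom, the first $e_B$ and the last $e_B$ are pads. For a region $\Gamma$, let $e_\Gamma=\lceil\dev_1(\Gamma)\rceil+P$, where $1$ is the constant function. Among the timeslots of $\Gamma$ without a drawn atom, the first $e_\Gamma$ and the last $e_\Gamma$ are pads. In both rules, if there are too few such timeslots, we take them all.

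By (\ref{e_scale}) and Claim \ref{c_var}, the expected number of pads is at most
\begin{equation}\label{e_pads}
2\gamma N+O(\eps N)\ \text{ in Case 1},\qquad O(\eps N)\ \text{ in Case 2}.
\end{equation}
Let $\Omega$ consist of the pads and the timeslots with a drawn atom. For an ordinary job $j$ that is not thin, define its slack as $\ell_j=|\Omega\cap W_j|-p(j)$. Call a timeslot \emph{solid} if its mass is at least $1/2$, and let $r_j$ be the number of timeslots of $W_j$ that are not solid.

\begin{claim}\label{c_slack}
All slacks are nonnegative. More precisely:
\begin{enumerate}
\item[(a)] If $j$ is short, then $\ell_j\ge\sum(1-\zeta_{aj})$, summed over the drawn atoms in $W_j$.
\item[(b)] If $j$ is medium, at least $p(j)$ timeslots of $W_j$ are pads or have a drawn core atom.
\item[(c)] If $j$ is tracked, then $\ell_j\ge\sum_{a:t_a\in W_j}y_a(1-\zeta_{aj})+\min\{r_j/2,\Delta\}$.
\end{enumerate}
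\end{claim}

\begin{proof}
Part (a) follows from (L3). Let $I$ be a prefix or a suffix of a block $B$, and let $q(I)=\sum_{g\subseteq I}q_g$. At most one segment lies partly in $I$, so
\[
|Q'\cap I|\le q(I)+k+d_B,\qquad y(I)\le q(I)+k+s_B .
\]
If $B$ drew a plan, $I$ has at least $q(I)$ drawn core atoms. If it drew the fallback, the term $K\ge q(I)$ in $e_B$ makes up for them. Hence the number of timeslots of $I$ that are pads or have a drawn core atom is at least $|Q'\cap I|$. Summing over the blocks proves (b). In Case 1 the same count gives
\begin{equation}\label{e_track}
|\Omega\cap I|\ge\min\{|I|,\,y(I)+\Delta\}.
\end{equation}
In both cases, the pads of a region give (\ref{e_track}) for each of its prefixes and suffixes.

So the window of a tracked job is a disjoint union of intervals that satisfy (\ref{e_track}). Since $y(I)\le|I|$, we get
\[
|\Omega\cap W_j|-y(W_j)\ge\min\{|W_j|-y(W_j),\Delta\}\ge\min\{r_j/2,\Delta\}.
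\]
By (L3), $y(W_j)-p(j)$ equals the sum in (c).
\end{proof}

We start a fractional schedule of the ordinary jobs that are not thin. At a timeslot with drawn atom $a$, job $j$ has entry $\zeta_{aj}$, and all other entries are zero. While the entries of a job $j$ add up to less than $p(j)$, \emph{raise} one of its entries in $\Omega\cap W_j$ to $1$. This is possible because $\ell_j\ge0$.

Short jobs need no raising, and a medium job gains at most $p(j)$. By Claim \ref{c_var}, a thick job gains at most $\sqrt{2Lp(j)}+1\le2\eps^2p(j)$ in expectation. By (\ref{e_scale}), the expected total load added is $O(\eps^2N)$.

A drawn narrow atom is \emph{spoiled} if a large job was raised at its timeslot. That entry went from $0$ to $1$ and added more than $\eps$ to the load. So $O(\eps N)$ atoms are spoiled in expectation.

\subsection{Safe timeslots}

We want to apply Theorem \ref{t_relief} to the drawn atoms. Their own relief sets will not do, since a particular draw may ask for one job far more often than the linear program does on average. We therefore let an atom borrow part of its relief set from other atoms, drawn or not.

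Partition the timeslots into \emph{cells}, and give each cell $c$ a \emph{quota} $u_c\le\Delta$.
\begin{itemize}
\item Each solid timeslot is a cell with quota $1$.
\item In Case 1, the non-solid timeslots of each segment $g$ form a cell with quota $q_g$.
\item In Case 2, split the timeline into at most $N/(P-1)+1$ intervals of mass at most $P$. The non-solid timeslots of each interval form a cell with quota $P$.
\end{itemize}
There are at most $2N$ solid timeslots, so the quotas add up to at most $4N$. Let $Y_c$ be the mass of the eligible atoms in $c$, and keep only the cells with $Y_c>\alpha u_c/8$. Their eligible atoms have total mass at least $\alpha N/2$.

Fix a kept cell $c$. Let $H_c$ be the set of small tracked jobs whose window contains all of $c$. For each eligible atom $a$ in $c$, let $\theta_a$ be a median of $w(R_a\cap H_c)$. Let $\theta$ be a median of the numbers $\theta_a$, weighted by $y_a$. Call $a$ \emph{low} if $\theta_a\le\theta$, and \emph{high} if $\theta_a\ge\theta$. Each of the two sets has mass at least $Y_c/2$.

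For a low atom $a$, define a random set $\widetilde R_a$ as follows. Sample $R_a$ conditioned on $w(R_a\cap H_c)\le\theta_a$. Pick a high atom $a'$ of $c$ with probability proportional to $y_{a'}$, and sample $R_{a'}$ conditioned on $w(R_{a'}\cap H_c)\ge\theta_{a'}$. Put
\[
\widetilde R_a=(R_a\setminus H_c)\cup(R_{a'}\cap H_c).
\]
This is a subset of $S_a$ that weighs at least as much as $R_a$, so it is a relief set for $a$. Each conditioning at most doubles probabilities. By Claim \ref{c_lp},
\begin{equation}\label{e_marg}
\Pr[j\in\widetilde R_a]\le
\begin{cases}
4(1-\zeta_{aj})&\text{if }j\in S_a\setminus H_c,\\[2pt]
\dfrac8{Y_c}\displaystyle\sum_{a':t_{a'}\in c}y_{a'}(1-\zeta_{a'j})&\text{if }j\in H_c.
\end{cases}
\end{equation}

Now take the drawn low atoms and filter them three times. First, for each huge job $j$, keep at most $p(j)$ atoms with host $j$. Second, keep at most $u_c$ atoms in each cell $c$. In these two steps we drop only as many atoms as necessary. Third, drop the atoms that are spoiled or whose timeslot is a pad. The remaining atoms are the \emph{candidates}.

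\begin{claim}\label{c_cand}
The expected number of candidates is at least $\alpha N/16-O(\eps N)$. For every draw and every small job $j$,
\[
\sum_{a\text{ candidate}}\Pr[j\in\widetilde R_a]\le\frac{64}{\alpha}\,\ell_j .
\]
\end{claim}

\begin{proof}
The low atoms have mass at least $\alpha N/4$. Let $X$ be the number of drawn low atoms with host $j$, and condition on one particular such atom being drawn. By (L4), the expected number of others is at most $p(j)$ in the same block and at most $p(j)$ in the other blocks. So $\E X^2\le3p(j)\,\E X$. Since $\min\{X,p(j)\}\ge X-X^2/(4p(j))$, the first filter keeps at least $\E X/4$ of these atoms in expectation.

The second filter affects only the non-solid cells of Case 2. By Claim \ref{c_var}, it removes at most $\sqrt{2LP}\le\eps^2P$ atoms per cell in expectation, hence $O(\eps^2N)$ in total. The third filter removes $O(\eps N)$ atoms in expectation. Here we use (\ref{e_pads}) in Case 2, while in Case 1 a drawn core atom is never at a pad.

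We turn to the second statement. For a short job it follows from (\ref{e_marg}) and Claim \ref{c_slack}(a). For a medium job in Case 2, Claim \ref{c_slack}(b) shows that $W_j$ contains at most $\ell_j$ candidates.

It remains to consider a tracked job $j$. A kept cell has at most $u_c<8Y_c/\alpha$ candidates. By (\ref{e_marg}), the cells with $j\in H_c$ contribute at most $\frac{64}\alpha\sum_{a:t_a\in W_j}y_a(1-\zeta_{aj})$. At most two cells lie partly in $W_j$, and they consist of non-solid timeslots. They contribute at most $\min\{r_j,2\Delta\}$. Claim \ref{c_slack}(c) completes the proof.
\end{proof}

Apply Theorem \ref{t_relief} to the small jobs and the timeslots of the candidates, with demands $D_a$ and with the integer $C=64/\alpha$. Call the relieved timeslots \emph{safe}. Let $R^*_t$ be the relief set found for a safe timeslot $t$, and let $\nu$ be the number of safe timeslots. Since $16\cdot87\cdot64<90000$,
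\begin{equation}\label{e_safe}
\E\,\nu\ge\frac{\alpha^2N}{90000}-O(\eps N).
\end{equation}

\subsection{Completing the schedule}

For an atom $a$, let $\lambda_a=\sum_{j\text{ thin}}w_j\zeta_{aj}$. Before raising, our fractional schedule had load at most $\kappa_a-\lambda_a$ at a timeslot with drawn atom $a$, and load zero elsewhere.

\begin{claim}\label{c_move}
The ordinary jobs that are not thin can be fractionally scheduled in $\Omega$ so that:
\begin{enumerate}
\item[(a)] each safe timeslot has integral entries and load at most the capacity of its atom;
\item[(b)] the load of $t$ exceeds its value before raising by at most $\xi_t\ge0$, where $\E\sum_t\xi_t=O(\eps N)$.
\end{enumerate}
\end{claim}

\begin{proof}
After raising, make the small jobs integral using any outcome of Lemma \ref{l_round}. This adds at most $\eps$ to each load. Up to this point, the expected sum of the load increases is $O(\eps N)$.

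Suppose a safe timeslot $t$ with atom $a$ has load above $\kappa_a$. As $a$ is not spoiled, its large jobs are exactly those of $A_a$. By (\ref{e_fit}), some $j\in R^*_t$ runs at $t$. Job $j$ is in at most $\ell_j$ of the chosen relief sets, so at least $p(j)$ timeslots of $\Omega\cap W_j$ have no chosen relief set containing $j$. Move $j$ from $t$ to one of them in which it does not run. If it runs in all of them, just delete it from $t$. Each such step decreases the number of pairs $(j,t)$ with $j\in R^*_t$ running at $t$. So the process ends, and then (a) holds.

A job leaves a safe timeslot only when the load there exceeds $\kappa_a$, and the load stays above $\kappa_a-\eps$ afterwards. The net loss of a safe timeslot during the process is thus at most $\eps$ plus its earlier increase. Other timeslots lose nothing. The total load does not grow, so the sum of the net gains is at most the sum of the net losses. This is $O(\eps N)$ in expectation.
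\end{proof}

The thin jobs go into the space that the linear program reserved for them. Put $\rho_t=\max\{0,\lambda_a-\xi_t\}\le1/\eps$ if a narrow atom $a$ is drawn at $t$, and $\rho_t=0$ otherwise. Let $\Lambda=\sum_{a\text{ wide}}y_a\lambda_a$.

\begin{claim}\label{c_thin}
The thin jobs have a partial fractional schedule with load at most $\rho_t$ at each $t$ that leaves out weight at most $\Lambda+O(\eps N)$ in expectation.
\end{claim}

\begin{proof}
Compute a maximum flow in the following network. There is an arc of capacity $w_jp(j)$ from the source to each thin job $j$, an arc of capacity $w_j$ from $j$ to each $t\in W_j$, and an arc of capacity $\rho_t$ from $t$ to the sink. By the max-flow min-cut theorem, for some set $U$ of timeslots the flow has value
\[
\sum_{j\text{ thin}}w_j\min\{p(j),|W_j\cap U|\}+\sum_{t\notin U}\rho_t .
\]
Obtain $U'$ by deleting the first $P$ and the last $P$ members of $U$ in each region. The deleted timeslots have $\sum\rho_t\le6\eps N$. The window of a thin job meets each region in a prefix or a suffix. So if it meets $U'$, it contains at least $P>p(j)$ members of $U$, and the job contributes its full $w_jp(j)$.

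Let $I$ be the union of the windows of the other thin jobs. It avoids $U'$ and meets each region in at most two intervals. Put $\phi(a)=\eps\lambda_a$ for narrow atoms and $\phi(a)=0$ for wide ones. By (L3), the sum of $w_jp(j)$ over these other jobs is at most
\[
\sum_{a:t_a\in I}y_a\lambda_a\le\Lambda+\frac{\E\Phi(I)}\eps\le\Lambda+\sum_{t\in I}(\rho_t+\xi_t)+\frac2\eps\sum_\Gamma\dev_\phi(\Gamma).
\]
Here $\E\Phi(I)$ stands for $\sum_{a:t_a\in I}y_a\phi(a)$. Since $\sum_{t\in I}\rho_t\le\sum_{t\notin U}\rho_t+6\eps N$, the flow leaves out at most
\[
\Lambda+6\eps N+\sum_t\xi_t+\frac2\eps\sum_\Gamma\dev_\phi(\Gamma).
\]
Take expectations and use Claims \ref{c_var} and \ref{c_move}.
\end{proof}

\begin{theorem}\label{t_main}
BMTPMORR has a deterministic polynomial-time algorithm with approximation ratio $2-10^{-22}$.
\end{theorem}

\begin{proof}
Run each huge job $j$ on a machine of its own in $p(j)$ timeslots, including every safe timeslot where it is the host. The first filter makes this possible, and the total cost is $h$.

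Combine the schedules of Claims \ref{c_move} and \ref{c_thin}, and round the result by Lemma \ref{l_round}. Every job that is not thin keeps at least $p(j)$ timeslots. Pack each timeslot by FFD. By Lemma \ref{l_round}(c), the expected number of machines at a timeslot $t\in\Omega$ that is not safe is at most:
\begin{itemize}
\item $m_a+\xi_t$, if a narrow atom $a$ is drawn at $t$;
\item $\max\{1,m_a-\lambda_a\}+\xi_t\le m_a-\frac34\lambda_a+\xi_t$, if a wide atom $a$ is drawn at $t$, because $m_a\ge4$ and $\lambda_a\le m_a$;
\item $1+\xi_t$, if $t$ is a pad without a drawn atom.
\end{itemize}
A safe timeslot with atom $a$ has fractional load at most $\kappa_a$. This follows from Claim \ref{c_move}(a) if $\rho_t=0$, and from Claim \ref{c_move}(b) otherwise. Only thin jobs are fractional there. By Lemma \ref{l_round}(b), deleting at most one thin job leaves load at most $\kappa_a$. If $m_a\ge2$, the remaining jobs fit on $m_a-1$ machines by Lemma \ref{l_ffd}(a). If $m_a=1$, they fit on the machine of the host. In both cases the timeslot costs at most $m_a-1$.

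The missing units of thin jobs have expected weight at most $\Lambda+\E\,\nu+O(\eps N)$. The window of a thin job contains an $(i+2)$-cut, and at least $p(j)$ of its timeslots lie within distance $P$ of that cut. Put the missing units in those of these timeslots where the job does not yet run, and pack them on additional machines. Only $O(\eps^2N)$ timeslots are involved. By Lemma \ref{l_ffd}(a), this costs at most $\frac34(\Lambda+\E\,\nu)+O(\eps N)$ in expectation.

Adding up and using (L5), the terms in $\Lambda$ cancel, and the expected total cost is at most
\[
h+(2N-h)-\tfrac14\E\,\nu+\E[\text{number of pads}]+O(\eps N).
\]
By (\ref{e_pads}) and (\ref{e_safe}), the ratio is at most
\begin{align*}
2-\frac1{36\cdot360000}+4\cdot10^{-8}+O(\eps)&\le2-3\cdot10^{-8}+O(\eps)&&\text{in Case 1},\\
2-\frac{10^{-16}}{360000}+O(\eps)&\le2-2\cdot10^{-22}+O(\eps)&&\text{in Case 2}.
\end{align*}
Appendix \ref{s_pt} removes our assumptions and adds at most $\eps$ to the ratio. A small enough $\eps$ gives the theorem.
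\end{proof}

\section{The Online Algorithm}
\label{s_on}

We recall the online algorithm $\hG$ of \cite{CL26}. It treats a huge job $j$ as $p(j)$ unit jobs and goes through the timeslots in order. Suppose that at timeslot $t$, for some $\delta$, the arrived and unscheduled huge units with deadline at most $\delta$ can occupy every timeslot from $t$ to $\delta-1$. Then $\hG$ schedules all of them in this way, as a \emph{batch}. We call a maximal interval of timeslots occupied by batches a \emph{run}. All timeslots of runs are open.

A timeslot outside the runs is opened only if some ordinary job needs every remaining timeslot of its window. Such a timeslot is \emph{critical}. It receives the arrived and unscheduled huge unit of earliest deadline, if there is one. Every open timeslot processes all arrived and unfinished ordinary jobs, and is packed by FFD.

C\u{a}linescu and Liu implement this in $O(n^2\log n)$ time, with the units of each huge job in distinct timeslots. Let $n_0$ be the number of open timeslots without a huge job. Their Theorem 3 states that $n_0\le s^*+h/2$, where $h+s^*\le\opt$ is the optimum when the heights of ordinary jobs are ignored. Hence
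\begin{equation}\label{e_n0}
n_0\le\opt-h/2 .
\end{equation}
Our addition is a bound on the number $n_1$ of all open timeslots.

\begin{claim}\label{c_open}
$n_1\le\opt$.
\end{claim}

\begin{proof}
Call a time $\tau$ \emph{regular} if no run contains both timeslots $\tau-1$ and $\tau$. We prove by induction that the number of open timeslots before a regular time $\tau$ is at most the cost of an optimum schedule before $\tau$. Let $u$ be the last open timeslot before $\tau$. It suffices to find a regular $\tau'\le u$ such that the optimum cost in $I=\{\tau',\dots,u\}$ is at least the number of open timeslots in $I$.

Suppose $u$ is critical, because of job $j$. If timeslot $a(j)$ lies in a run, let $\tau'$ be the time at which that run ends. Otherwise let $\tau'=a(j)$. The algorithm processes $j$ in every timeslot of $W_j\setminus I$ and in every open timeslot of $I$. So every schedule processes $j$ at least as many times in $I$.

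Otherwise $u$ is the last timeslot of a run. Let $u'<u$ be the last critical timeslot that received no huge unit, or received one with deadline after $u+1$. Take $u'=-1$ if there is none, and let $\tau'=u'+1$. Every open timeslot of $I$ holds a huge unit with deadline at most $u+1$. None of these units had arrived at $u'$, by the earliest-deadline rule. Their windows therefore lie in $I$, and no two of them can share a machine.
\end{proof}

\begin{theorem}\label{t_online}
Algorithm $\hG$ with FFD is $22/9$-competitive for BMTPMORR.
\end{theorem}

\begin{proof}
Sum Lemma \ref{l_ffd} over the open timeslots, and then use (\ref{e_n0}), Claim \ref{c_open} and (\ref{e_lb}). The cost is at most
\[
\frac23n_0+\frac13n_1+\frac7{18}h+\frac1{18}b+\frac43v
\le\opt+\frac{h+b}{18}+\frac43v\le\frac{22}9\opt.\qedhere
\]
\end{proof}

\appendix

\section{A Deterministic Polynomial-Time Variant of the Offline Algorithm}
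\label{s_pt}

\paragraph{The time horizon.}
The arrival times and deadlines cut the timeline into fewer than $2n$ \emph{elementary} intervals. Let $p_{\max}\le\opt$ be the largest processing time, and let $s=\lfloor\eps p_{\max}/(3n^2)\rfloor$. If $s\ge1$, form a scaled instance. Each elementary interval $E$ gets $\lfloor|E|/s\rfloor$ timeslots, and job $j$ gets processing time $p'(j)=\max\{0,\lceil p(j)/s\rceil-3n\}$.

The scaled optimum is at most $\opt/s$. To see this, consider a linear program with a variable for each $E$ and each set $A$ of jobs available in $E$. The variable counts the timeslots of $E$ that run exactly $A$, and its cost is the minimum number of machines for $A$. There is one constraint per interval and one per job. So a basic optimum solution has at most $3n$ nonzero variables, and it costs at most $\opt$. Dividing it by $s$ and rounding down gives a schedule for the scaled instance.

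Conversely, take a schedule for the scaled instance and repeat each timeslot $s$ times. Each job then lacks at most $3ns$ units. We run these on private machines, in timeslots of its window where it is idle, at total cost at most $3n^2s\le\eps\,\opt$. The result is described by polynomially many intervals.

Whether or not we scale, all processing times are now $O(n^2/\eps)$. Shortening each elementary interval to at most the total processing time does not change the optimum, and makes $T$ polynomial in $n$.

\paragraph{The value of $N$.}
To make the optimum exceed a given constant, place that many copies of the instance on disjoint time intervals. Solve the combined instance and return the cheapest copy. This does not increase the ratio. To find $N$, try every value up to the total processing time and keep the cheapest feasible schedule.

\paragraph{Randomness.}
The draw uses independent variables: the option of each block, and the choice that each timeslot makes if its block draws the fallback. Whether an atom is drawn depends on at most two of these variables. Our estimates use only the probabilities of single options, single atoms and pairs of atoms. They therefore hold for any distribution under which every four variables have the right joint law.

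Such a distribution with polynomial support can be built in polynomial time by the method of Koller and Megiddo \cite{KM94}. One adds the variables one at a time. After each addition, one shrinks the support by taking a basic solution of the polynomially many linear equations that fix these joint laws.

The only other random step is the final use of Lemma \ref{l_round}, whose distribution is listed explicitly. The sets $\widetilde R_a$ enter the algorithm only through their marginal probabilities, which can be computed. We try all outcomes and return the cheapest schedule.

\end{document}
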